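\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Equivalence of Deterministic Context-Bounded\\ Multi-Pushdown Systems is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence of Deterministic Multi-Pushdown Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study equivalence checking for concurrent recursive programs, modelled as multi-pushdown systems, under bounded context switching. We show that it is decidable whether two deterministic systems of this kind accept the same language. Silent moves are allowed, and the two systems may use their stacks and switch contexts in unrelated ways. This extends S\'enizergues's theorem on deterministic pushdown automata beyond the context-free languages. It also decides whether two deterministic context-bounded programs have the same branching-time behaviour. The proof rests on a strengthening of the one-stack theorem, in which a pushdown may hand its whole stack to an arbitrary continuation. Determinism is essential: without it, bisimilarity is undecidable for two stacks and four contexts.
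\end{abstract}

\section{Introduction}

A program with finitely many recursive threads and finite shared data is naturally modelled by a multi-pushdown system (MPDS), with one stack for each thread. Since two stacks can simulate a tape, one verifies only a restricted set of runs. The best known restriction, due to Qadeer and Rehof \cite{QR}, allows $k$ \emph{contexts}, a context being a stretch of the run that works on a single stack.

Model checking under this restriction is well understood. Reachability is decidable \cite{QR}, and so are parity games \cite{Seth}. Atig, Bouajjani, Narayan Kumar and Saivasan \cite{ABKS} showed that checking branching-time properties is non-elementary, even for the operators EF and EX alone. Meyer and van der Wall \cite{MW} later found the exact complexity of the games.

The other basic question of verification is whether two systems have the \emph{same} behaviour. For deterministic systems with one stack, this question was raised by Ginsburg and Greibach \cite{GG} and answered thirty years later by S\'enizergues \cite{Sen01}. For several stacks, equivalence is known to be decidable when the input letters dictate the stack operations \cite{LMP}. The two systems then run in lockstep, and the problem reduces to emptiness. This method cannot work in general, as inclusion is undecidable already for deterministic pushdown automata \cite{GG}. For the other standard extension of pushdowns, the higher-order ones, Xiao and Sun \cite{XS} recently proved that deterministic equivalence is undecidable at order four.

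Our main result is that language equivalence of deterministic MPDSs is decidable for any number of stacks and any context bound. The class contains languages such as $\{a^ib^jc^id^j\}$, which are not context-free. Context switches are not visible in the input. For instance, two systems for $\{a^ib^jc^{i+j}\}$ may store $i$ and $j$ on separate stacks and pop them in opposite orders. To our knowledge the result is new even for two stacks and no silent moves. We also show that bisimilarity of nondeterministic context-bounded MPDSs is undecidable. For comparison, it is decidable for one stack \cite{Sen05} and undecidable for order-two pushdowns \cite{BG}.

The proof removes contexts one at a time. Within a context an MPDS is a pushdown automaton, but its behaviour after the context depends on the whole stack. We therefore study pushdowns with \emph{exits}, where each exit configuration may have an arbitrary language. We reduce the equivalence of two configurations to a rational set of equivalences involving exits, and this set does not depend on the languages of the exits (Theorem~\ref{thm:basis}). A second argument handles correlations between different stacks and closes the induction.

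We borrow several ideas from the proofs for one stack by S\'enizergues \cite{Sen01}, Stirling \cite{Sti} and Jan\v{c}ar \cite{Jan10,Jan14}. They are following a shortest distinguishing word, balancing around pivots, and exposing equations for unknown stack bottoms. Our cubes, and their extraction from nested repetitions, are modelled on Stirling's extension theorem. Those proofs replace a subterm of a configuration by an equivalent one. This is unsound here, because a later context may resume the stack in infinitely many different environments. Our derivations use only reading and transitivity, and we do not assume the one-stack theorem.

\section{Preliminaries}

\begin{definition}
An MPDS with $n$ stacks consists of a finite set $Q$ of states with an initial state and a set of final states, an input alphabet $\Sigma$, a stack alphabet $\Gamma$ with an initial symbol, a map $\mathit{st}:Q\to[1..n]$, and finitely many rules $q\gamma\xrightarrow{a}q's$ with $\gamma\in\Gamma$, $s\in\Gamma^*$ and $a\in\Sigma\cup\{\eps\}$. It is \emph{deterministic} if each pair $(q,\gamma)$ has at most one rule for each $a$, and a pair with an $\eps$-rule has no other rule.
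\end{definition}

A configuration is a tuple $(q,s_1,\dots,s_n)$, with the tops of the stacks on the left. The rule above applies in state $q$ when stack $\mathit{st}(q)$ begins with $\gamma$. It reads $a$, replaces $\gamma$ by $s$ and enters $q'$. Initially each stack holds just the initial symbol.

\begin{definition}
A run has at most $k$ \emph{contexts} if it splits into $k$ segments, each using a single stack. We write $L_k(A)$ for the set of words read by such runs of $A$ from the initial configuration to a final state.
\end{definition}

\begin{theorem}\label{thm:main}
Given deterministic MPDSs $A,A'$ and integers $k,k'$, it is decidable whether $L_k(A)=L_{k'}(A')$.
\end{theorem}

Deterministic transition systems are bisimilar exactly when they can read the same words. Making all states final, we can thus decide bisimilarity of the two context-bounded systems with silent moves contracted. Equivalently, we can decide whether they satisfy the same formulas of the modal $\mu$-calculus over $\Sigma$.

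\paragraph{Notation.}
A relation $R\subseteq\Gamma^*\times\Gamma^*$ is \emph{rational} if it is generated by a finite automaton whose edges carry pairs of words. The components of a pair are its \emph{sides}, and operations are applied to pairs side by side.

\section{Bisimilarity over MPDSs}

We first explain why Theorem~\ref{thm:main} needs determinism. The argument uses Defender's forcing \cite{JS}, in the form of the disjunction gadget used in \cite{BGKM}.

\begin{theorem}
Bisimilarity of two configurations of an MPDS is undecidable, even with two stacks, no silent moves, and at most four contexts in every run.
\end{theorem}

\begin{proof}
Let the morphisms $f,g$ be an instance of Post's correspondence problem, and let $\dashv$ be a new letter. Positions in words are counted from $0$. Consider the following game. Attacker pushes a nonempty word $w$ on stack 1, with its first letter at the bottom, and then $h$ tokens on stack 2. Defender has two options.
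\begin{itemize}
\item She pops stack 2 until $j\le h$ tokens remain, and names letters $x\ne y$. She claims that $f(w){\dashv}$ has $x$ at position $j$, and that $g(w){\dashv}$ has $y$ there.
\item She keeps $j=h$, names $x\ne{\dashv}$, and claims that $f(w){\dashv}$ has $x$ at position $j$.
\end{itemize}
Attacker picks one claim. Defender pops stack 1 to select an occurrence of the claimed letter in the image, keeping its offset in the state. She wins if she finds one that is preceded by exactly $j$ letters.

If $w$ is a solution and $h=|f(w)|$, every option contains a false claim. If $w$ is not a solution, let $j_0$ be the first position where $f(w){\dashv}$ and $g(w){\dashv}$ differ. Defender wins with the first option if $j_0\le h$, and with the second otherwise.

Take two copies $p,p'$ of each state of the game. Each move of Attacker, and each forced move, has its own label and is available in both copies. Defender's choices may be assumed to be binary and to leave the stacks unchanged. For a choice at $p$ between $q_1$ and $q_2$, we add moves with one common label from $p$ to new states $[q_1,q_2]$ and $[q_1',q_2']$, and from $p'$ to $[q_1,q_2']$ and $[q_1',q_2]$. The state $[r_1,r_2]$ moves to $r_i$ on the letter $i$. On equal stacks, $p$ and $p'$ are then bisimilar iff $q_i$ and $q_i'$ are bisimilar for some $i$.

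In the final test, one copy pops stack 1 and reads one $a$ for each letter before the chosen occurrence. The other pops stack 2 and reads $a^j$. If no occurrence was chosen, the copies read different letters. The game is finite once $w$ and $h$ are fixed. By induction, the two copies of a position are then bisimilar iff Defender wins from it. Hence the initial copies are bisimilar iff there is no solution. The stacks are used in the order $1,2,1,2$. \qed
\end{proof}

\section{A rational basis for pushdowns with exits}

In this section there is only one stack. A \emph{pushdown with exits} $P$ has disjoint finite sets $Q$ of states and $E$ of exit states. Each pair $(q,\gamma)\in Q\times\Gamma$ is of one of two kinds. A \emph{reading} pair has one rule $q\gamma\xrightarrow{a}q's$ for every $a\in\Sigma$. A \emph{silent} pair has a single rule $q\gamma\xrightarrow{\eps}q's$, in which $s=\eps$ or $q'\in E$. In both cases $q'\in Q\cup E$.

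\subsection{Terms and traces}

Variables $X,X_1,X_2,X_3$ stand for unknown stack bottoms. A \emph{stack} is now a word over $\Gamma$, possibly followed by one variable. Its \emph{height} is the length of the word. A \emph{term} $\langle q,s,v\rangle$ consists of a state, a stack and a word $v$ of pending input. We always reduce terms by executing all possible moves, taking letters from $v$. A reduced term is
\begin{itemize}
\item an \emph{exit} if $q\in E$ or $s=\eps$;
\item \emph{stuck} if $q\in Q$ and $s$ is just a variable;
\item \emph{active} otherwise. Then $v=\eps$, and $q$ and the top symbol form a reading pair, the \emph{head} of the term.
\end{itemize}
We write $qs$ for the reduct of $\langle q,s,\eps\rangle$. The term $c\cdot u$ is obtained by appending $u$ to the pending input of $c$ and reducing. A substitution maps variables to stacks. By determinism, $(c\cdot u)\sigma=(c\sigma)\cdot u$. Exits and active terms keep their kind under substitution. A term without a variable is \emph{closed}.

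An \emph{interpretation} $I$ assigns an arbitrary language $I(qs)\subseteq\Sigma^*$ to every closed exit without pending input. We extend it to all closed terms: $u\in I(c)$ iff $c\cdot u$ is an exit $\langle q,s,v\rangle$ with $v\in I(qs)$. Thus $I(c\cdot u)=u^{-1}I(c)$, and $\eps\notin I(c)$ for active $c$.

\begin{theorem}\label{thm:basis}
Given $P$ and a pair $g_0$ of closed terms, one can compute a finite union $\cB$ of sets
\[
\{(qs\cdot v,\ q's'\cdot v')\mid (s,s')\in R\}\qquad(R\text{ rational})
\]
in which every pair has an exit side, and such that the following holds for every interpretation. The sides of $g_0$ have the same language iff the sides of every pair in $\cB$ do.
\end{theorem}

We begin with the shape of a single run. Fix $b\ge1$ at least twice the length of any word pushed by a rule. Reading a letter from an active term removes a prefix of its stack and pushes at most $b$ symbols.

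A \emph{sinking word} for a reading pair $(q,\gamma)$ is a word $v$ with $q\gamma X\cdot v=q'X$ for some $q'\in Q$. A shorter word with the same result is a \emph{shortcut} for $v$. The sinking words with a given result form a context-free language. So we can compute $m\ge1$ such that every sinking word longer than $m$ has a shortcut. Put $D=bm+1$.

A \emph{trace} on $z=z_1\cdots z_T$ is a sequence $c_0,\dots,c_T$ of terms such that, for $t<T$, the term $c_t$ is active, and $c_{t+1}=c_t\cdot z_{t+1}$ unless the latter is stuck. Write $z(t,t']=z_{t+1}\cdots z_{t'}$. The time $t$ \emph{sinks at} $t'$ if $z(t,t']$ is a sinking word for the head of $c_t$. Until $t$ sinks, the trace neither inspects nor changes what lies below the top symbol of $c_t$.

\begin{lemma}\label{lem:shape}
Every trace has a time $U\le T$ with the following properties.
\begin{enumerate}
\item If $t$ sinks at $t'\le U$, then $t'-t\le m$.
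\item Either $U=T$, or $U$ sinks at $U+\ell$ with $m<\ell\le D$.
\item Call $t\le U$ a \emph{stair} if it has not sunk by time $U$. Consecutive stairs are at most $D$ apart.
\end{enumerate}
Moreover, let $f(1)=0$ and $f(M)=1+bf(M-1)$. If $t+f(M)\le T$ and $t$ does not sink within $f(M)$ steps, then there are times $t=\tau_1<\dots<\tau_M\le t+f(M)$ none of which has sunk by time $\tau_M$.
\end{lemma}

\begin{proof}
The \emph{chain} from $t$ consists of $t$, the time at which $t$ sinks, the time at which that time sinks, and so on. At time $t+1$, at most $b$ symbols have replaced the top symbol of $c_t$. Each link of the chain from $t+1$ removes at least one of them. So $t$ has sunk after $b$ links, and if $t$ sinks at all, it does so at a time of this chain.

If no time takes more than $m$ steps to sink, let $U=T$. Otherwise choose $U$ sinking at $U'>U+m$, with $U'$ least and then $U$ greatest. This gives 1. The links from $U+1$ to $U'$ have length at most $m$, which gives 2. For a stair $t<U$, the chain from $t+1$ reaches a stair after fewer than $b$ links of length at most $m$, which gives 3.

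For the last claim, with $M>1$, follow the chain from $t+1$ as long as its links have length at most $f(M-1)$. There are fewer than $b$ such links. We reach a time at most $t+1+(b-1)f(M-1)$ that does not sink within $f(M-1)$ steps, and use induction. \qed
\end{proof}

\subsection{Derivations}

For the rest of this section, pairs of terms are unordered. A \emph{sequent} $(\Phi,g)$ consists of a finite set $\Phi$ of pairs, the \emph{facts}, and a pair $g$, the \emph{goal}. Informally, the facts are known with greater precision than the goal. For a given sequent, let $\approx_n$ be the least equivalence on terms that contains
\[
\varphi\cdot u\quad(\varphi\in\Phi,\ |u|\le n)\qquad\text{and}\qquad g\cdot u\quad(|u|<n).
\]
For pairs, $g'\approx_n g''$ means that their sides can be matched by $\approx_n$.

\begin{definition}
A \emph{step} leads from $(\Phi,g)$ to $(\Phi',g')$, reading a possibly empty word $u$ with a substitution $\sigma$, if $\Phi'\sigma\subseteq{\approx_{|u|}}$ and $g'\sigma\approx_{|u|}g\cdot u$. A \emph{derivation} is a sequence of consecutive steps. It \emph{covers} a word $z$ if either
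\begin{itemize}
\item it reads a prefix of $z$, and its last goal has identical sides or an exit side; or
\item it reads all of $z$, and both sides of its last goal are active.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:finite}
There is a finite set of steps such that every word is covered by a derivation from $(\emptyset,g_0)$ that uses only these steps.
\end{lemma}

We prove this lemma in the next two subsections. First we deduce the theorem.

\begin{proof}[of Theorem~\ref{thm:basis}]
Being a step is decidable, since $\approx_n$ is generated by finitely many pairs. A finite set of steps is a finite automaton, and the words it covers form an effectively regular language. We can therefore find a set as in Lemma~\ref{lem:finite} by enumeration. From now on, derivations start at $(\emptyset,g_0)$ and use this set.

With a derivation whose substitutions are $\sigma^1,\dots,\sigma^h$ we associate $\theta=\sigma^h\cdots\sigma^1\theta_0$, where $\theta_0$ erases all variables. Let $\cB$ consist of the pairs $g\theta$, for all derivations whose last goal $g$ has an exit side. A finite automaton can follow a derivation backwards, remembering the variable that currently ends each of the two stacks. In doing so it writes both stacks from top to bottom. Hence $\cB$ has the required form.

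Fix an interpretation. Suppose that the sides of $g_0$ have equal languages. By induction along a derivation, so do the sides of $g\theta$ and of each pair in $\Phi\theta$, where $(\Phi,g)$ is the last sequent. This proves one direction.

Conversely, let $z_0$ be a shortest word distinguishing the sides of $g_0$, and take a derivation covering it. We claim that the following holds at every stage, where $z$ is the unread suffix of $z_0$:
\begin{quote}
$z$ is a shortest word distinguishing the sides of $g\theta$, and no word of length at most $|z|$ distinguishes the sides of a pair in $\Phi\theta$.
\end{quote}
Let the next step read $u$, with $z=uz'$. Under $\theta$, each generator of $\approx_{|u|}$ relates terms that agree on all words of length at most $|z'|$. Hence so does $\approx_{|u|}$ itself. As $z'$ is a shortest word distinguishing the sides of $(g\cdot u)\theta$, the claim is preserved.

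The last goal thus has distinct sides, and they are not both active if $z=\eps$. So it has an exit side, and yields a pair in $\cB$ with different languages. \qed
\end{proof}

\subsection{From cubes to safe sequents}

A derivation cannot look into a variable. When a side becomes stuck, we need a fact that tells us how to go on. We now show how to collect enough such facts in advance.

An \emph{atom} is a stuck term $\langle q,X_i,v\rangle$ with $i\in\{1,2\}$ and $|v|\le D$. Let $N$ be the number of atoms. A \emph{patch} $\rho$ is a set of rewritings $y\to r$, with distinct atoms $y$ and terms $r$ over $X_1,X_2$, that has no cycle. Rewriting applies only to a whole term, and $c{\downarrow}$ denotes the normal form of $c$. Put
\[
c*\eps=c{\downarrow},\qquad c*ua=((c*u)\cdot a){\downarrow}.
\]
We also view $\rho$ as a set of pairs. In any sequent whose facts include $\rho\sigma$, induction on $u$ gives
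\begin{equation}\label{eq:patch}
(c*u)\sigma\ \approx_{|u|}\ (c\sigma)\cdot u .
\end{equation}
A pair $g$ is \emph{safe} for $\rho$ if every pair $g*u$ has identical sides or no stuck side. Safety is an equivalence relation on terms and is preserved by $*$. If $g$ is safe for $\rho$ and uses only $X_1,X_2$, we call $(\rho,g)$ a \emph{safe sequent}.

Let $\sigma_1,\dots,\sigma_N$ be substitutions of the form $X_1\mapsto\beta X_1$, $X_2\mapsto\beta'X_2$. For $S=\{i_1<\dots<i_h\}$ put $\sigma_S=\sigma_{i_1}\cdots\sigma_{i_h}$, where $\sigma_{i_1}$ is applied first. Let $g$ be a pair over $X_1,X_2$ whose stuck sides are atoms. The sequent
\[
\bigl(\{g\sigma_S\mid S\subsetneq[1..N]\},\ g\sigma_{[1..N]}\bigr)
\]
is called a \emph{cube}.

\begin{lemma}\label{lem:cube}
For every cube there is a finite set of steps with the following property. For each word $z$, some derivation from the cube using these steps either covers $z$, or reads a prefix of $z$ and ends in a safe sequent.
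\end{lemma}

\begin{proof}
We spend one substitution for each new rewriting. For $j\le N$, $J=[j+1..N]$, a patch $\rho$ of size $j$ and a pair $g$, let $C(j,\rho,g)$ be the sequent with goal $g\sigma_J$ and facts
\[
g\sigma_S\quad(S\subsetneq J),\qquad\qquad\rho\sigma_S\quad(S\subseteq J).
\]
We maintain that all stuck terms in $g$ and $\rho$ are atoms. The cube is $C(0,\emptyset,g)$.

If $g$ is safe for $\rho$, a step reading $\eps$ with the substitution $\sigma_J$ leads to $(\rho,g)$. This happens at the latest when $j=N$. Indeed, every atom is then rewritten, so by induction on $u$ no side of $g*u$ is stuck.

Otherwise fix a shortest $u$ such that $g*u=(y,r)$ with $y$ stuck and $y\ne r$. For each proper prefix $u'$ of $u$, the sides of $g*u'$ are distinct and hence not stuck. So $y$ is an atom, and so is $r$ if it is stuck. Since $y$ and $r$ are distinct normal forms, $\rho'=\rho\cup\{y\to r\}$ is a patch.

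Let $x$ consist of the next $|u|$ letters of $z$, or of all remaining letters if there are fewer. If $|x|<|u|$, or if $g*x$ has identical sides, we step to $(\emptyset,g*x)$, reading $x$ with the substitution $\sigma_J$. By the minimality of $u$, this covers $z$.

In the remaining case we read $x$, with the identity substitution, and step to
\[
C\bigl(j+1,\ \rho',\ (g*x)\sigma_{j+1}\bigr).
\]
Its goal is correct by (\ref{eq:patch}), and its stuck terms are atoms as before. Also by (\ref{eq:patch}), the pair $(g*w)\sigma_S$ belongs to $\approx_{|x|}$ whenever $|w|\le|x|$ and $S\subsetneq J$. Taking $w=x$ and $j+1\in S$ gives the new facts of the first kind. Taking $w=u$ and $j+1\notin S$ gives all the required instances of $y\to r$. The other facts were already present.

There are at most $N$ such steps, with finitely many choices of $x$ at each. \qed
\end{proof}

\subsection{From safe sequents to cubes}

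The patches just found may be very large. The point of the next lemma is that its cubes do not depend on them.

\begin{lemma}\label{lem:safe}
There is a finite set $\mathcal C$ of cubes, depending only on $P$, such that every safe sequent has a finite set of steps with the following property. For each word $z$, some derivation from the sequent using these steps either covers $z$, or reads a nonempty prefix of $z$ and ends in a cube of $\mathcal C$.
\end{lemma}

\begin{proof}
Let $M$ exceed $N$ times the number of tuples $(q,\alpha,q',\gamma')\in Q\times\Gamma^{\le bD+1}\times Q\times\Gamma$. Put $K=\max(m,f(M))$ and $G=b(D+K)$.

Fix a safe sequent $(\rho,g)$. Its \emph{base terms} are the sides of $g{\downarrow}$ and the right sides of $\rho$. A term is \emph{$\ell$-near} another if its stack arises from the other's by removing a prefix and pushing at most $\ell$ symbols. \emph{Bounded} will mean bounded independently of $z$.

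\paragraph{A round.}
We build the derivation in rounds. A round starts with a safe pair $(c_0,d_0)$ of normal forms that is $\approx_0$-equivalent to the current goal. Initially this is $g{\downarrow}$. Facts are kept from round to round. They include $\rho$ and never mention $X_3$.

Let $z$ be the remaining input, and put $(c_t,d_t)=(c_0,d_0)*z(0,t]$. Let $T$ be the first time at which $z$ is exhausted or a side is not active. Both sequences are traces. Let $t_0$ be the first time that fails to sink within $m$ steps in one of them, say in $c$. Apply Lemma~\ref{lem:shape} to $c$. Then $t_0\le U$, and $t_0$ is a stair. Let $t_0<t_1<\dots<t_h=U$ be the stairs from $t_0$ on.

Let $V$ be the first time with $V+K<U$ that does not sink within $K$ steps in the trace $d$. If there is none, let $V=U$. In either case $t_0\le V\le U$. We observe:
\begin{quote}
$(\star)$\quad For $t\le V$, the term $d_t$ is $bK$-near $d_0$ or a base term. For $t\le t_0$, the term $c_t$ is $bK$-near $c_0$ or a base term.
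\end{quote}
To see this, follow the chain from $0$ until it is within $K$ steps of $t$. Each link either removes a prefix of the stack or, by rewriting, gives a base term. The remaining steps push at most $bK$ symbols.

The derivation visits the \emph{checkpoints} $0,1,\dots,t_0$ and then the stairs $t_i\le V$. At a checkpoint $0<t\le t_0$ its goal is $(c_t,d_t)$. After $t_0$ the stack of $c$ may grow without bound, so we hide it in $X_3$. At $t_i$, for $i\ge1$, the goal is
\[
\bigl(q\gamma X_3\cdot z(t_{i-1},t_i],\ \ d_{t_i}\bigr),
\]
where $(q,\gamma)$ is the head of $c_{t_{i-1}}$. The substitution maps $X_3$ to the stack below $\gamma$ at the previous checkpoint, and fixes $X_1,X_2$. By (\ref{eq:patch}) these are steps. By $(\star)$ they are bounded, provided that $c_0$, $d_0$ and the facts are. The round ends in one of three ways.

\paragraph{Case 1: $V=U=T$.}
If $T=0$, make an empty step to the goal $(c_0,d_0)$. If $T=t_0$, safety shows that $z$ is now covered. If $T>t_0$, then $c_T$ is not stuck, because $t_0$ has not sunk. By safety $d_T$ is not stuck either. Hiding the stack does not change the kind of $c_T$, so again $z$ is covered.

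\paragraph{Case 2: $V<U$.}
Here neither side descends, and we find a cube directly. By Lemma~\ref{lem:shape} there are $M$ times in $[V,V+K]$ none of which has sunk in $d$ by the last of them. At each such time $\tau$ write
\[
c_\tau=q\,\alpha\,\omega,\qquad d_\tau=q'\gamma'\omega',
\]
where $\omega$ is the stack below the top symbol at the last stair not after $\tau$. Then $|\alpha|\le bD+1$. So some $N+1$ of these times, say $\tau_N<\dots<\tau_0$, share the tuple $(q,\alpha,q',\gamma')$.

Put $g'=(q\alpha X_1,q'\gamma'X_2)$ and $u_i=z(\tau_i,\tau_{i-1}]$. The parts $\omega,\omega'$ at time $\tau_i$ stay untouched while $u_i$ is read. Hence $g'\cdot u_i=g'\sigma_i$, for a substitution $\sigma_i$ of the form used in cubes. It follows that $g'\sigma_S=g'\cdot u_S$, where $u_S$ concatenates the $u_i$ with $i\in S$ in order of time. For a proper subset $S$, the word $u_S$ is shorter than $u_{[1..N]}$.

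Therefore one step leads from the last checkpoint to the cube of $g',\sigma_1,\dots,\sigma_N$. It reads the input up to $\tau_0$, which is at most $D+K$ letters. It maps $X_1,X_2$ to the stacks $\omega,\omega'$ of time $\tau_N$, written in the variables of that checkpoint. The size of this cube is bounded in terms of $P$ alone.

\paragraph{Case 3: $V=U<T$.}
In the trace $c$, the time $U$ sinks along a word $v$ with $m<|v|\le D$. Let $v'$ be a shortcut for $v$, and call the active term $p=d_U$ the \emph{pivot} of the round. Let $\hat c$ be $c_U$ as written at the checkpoint $U$. Since $|v'|<|v|$, we have
\[
\hat c\cdot v=\hat c\cdot v'\approx_{|v|}p\cdot v'.
\]
So we can read $v$ and step to the \emph{balanced goal} $(p\cdot v',p\cdot v)$. By (\ref{eq:patch}), we may add $(p\cdot v',p*v')$ and $(p\cdot v,p*v)$ to the facts in the same step.

The next round starts with $(p*v',p*v)$. This pair is safe by transitivity, as $c_U*v'=c_U*v$. In the first step that reads another letter, unless it enters a cube, we add the balanced goal itself to the facts.

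\paragraph{Bounding the pivots.}
Let $p_1,p_2,\dots$ be the pivots. By $(\star)$, each is $G$-near the previous pivot or a base term. Let $H$ bound the heights of the base terms, and put $h_j=H+jG$. We shall choose a number $Z$ depending only on $P$.

If no pivot has height above $h_Z$, then all terms and facts above come from a finite set. Since $z$ is finite, some round ends in Case 1 or 2, and we are done.

Otherwise let $p_e$ be the first pivot of height above $h_Z$. For $1\le j\le Z$, let $i_j$ be least such that $p_{i_j},\dots,p_e$ all have height above $h_j$. Then $p_{i_j}$ has height at most $h_{j+1}$, so $i_1<\dots<i_Z$. None of $p_{i_j},\dots,p_e$ is $G$-near a base term, so they all share the same stack bottom of height $h_{j-1}$. Writing $\omega_j$ for the bottom of $p_e$ of height $h_{j-1}$, we have
\[
p_{i_j}=q_j\alpha_j\omega_j,\qquad 1\le|\alpha_j|\le2G,\qquad\omega_{j+1}=\delta_j\omega_j,\qquad|\delta_j|=G.
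\]
Give position $j$ the letter $(q_j,\alpha_j,\delta_j,v_j,v_j')$, where $v_j,v_j'$ are the words used with $p_{i_j}$ in Case 3. The alphabet of these letters depends only on $P$.

For large $Z$, every word of length $Z$ over this alphabet has a factor $w_N$, where $w_0$ is a letter and $w_i=w_{i-1}x_iw_{i-1}$ for some words $x_i$. This is the unavoidability of Zimin's patterns \cite{Zim}. It follows by induction, because among enough disjoint blocks of one length, two are equal.

Let this factor begin at position $j$, and put $y_i=w_{i-1}x_i$. Let $y_S$ concatenate the $y_i$ with $i\in S$ in decreasing order of $i$. The word $w_{i-1}$ is a prefix of $w_i=y_iw_{i-1}$. So, by induction, $y_Sw_0$ is a prefix of $w_N$ for every $S\subseteq[1..N]$. Thus position $j+|y_S|$ carries the letter $w_0=(q,\alpha,\delta,v,v')$.

Let $\beta_i$ concatenate the $\delta$-components of $y_i$ in reverse order, and let $\sigma_i$ map $X_1$ to $\beta_iX_1$. The balanced goal at position $j+|y_S|$ is then
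\[
(q\alpha X_1\cdot v',\ q\alpha X_1\cdot v)\,\sigma_S\,[X_1\mapsto\omega_j].
\]
Cut the derivation when it reaches this goal for $S=[1..N]$. The goals for proper subsets came earlier and are now facts. An empty step with the substitution $X_1\mapsto\omega_j$ leads to a cube, whose size is bounded in terms of $P$ alone. All pivots before the cut have height at most $h_{Z+1}$, so the steps again come from a finite set. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:finite}]
Closed terms never become stuck, so $(\emptyset,g_0)$ is safe. Take the steps given by Lemma~\ref{lem:cube} for all cubes in $\mathcal C$. They lead to finitely many safe sequents. Add the steps given by Lemma~\ref{lem:safe} for these sequents and for $(\emptyset,g_0)$. Given a word, apply the two lemmas alternately. Each application of Lemma~\ref{lem:safe} covers the remaining word or reads a letter, so the word is eventually covered. \qed
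\end{proof}

\section{MPDSs, families and equivalence checking}

We return to several stacks. Theorem~\ref{thm:basis} turns one equivalence into infinitely many, so the induction on contexts must deal with sets of pairs.

\subsection{Ranked machines}

\begin{definition}
A \emph{ranked machine} is a deterministic MPDS whose states have ranks in $\mathbb N$, subject to the following conditions.
\begin{itemize}
\item The states of rank $0$ are $\acc$ and $\rej$, and they have no rules.
\item States of equal positive rank use the same stack, and no rule increases the rank.
\item For $k>0$, the states of rank $k$ form a pushdown with exits $P_k$, whose exit states are those of lower rank.
\item A letter $\#$ leads every reading pair to $\rej$.
\end{itemize}
\end{definition}

By convention, a configuration of positive rank whose current stack is empty moves silently to $\rej$, and a configuration of rank $0$ ignores all further input. Every silent move pops or lowers the rank. So we can let $c\cdot u$ be the configuration reached from $c$ by reading $u$ and making all silent moves. Put $L(c)=\{u\mid c\cdot u\text{ has state }\acc\}$, and write $c\sim d$ for $L(c)=L(d)$. A configuration $c$ of positive rank with $c=c\cdot\eps$ is \emph{active}.

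\begin{lemma}\label{lem:normal}
The problem of Theorem~\ref{thm:main} reduces to deciding $c\sim d$ in a ranked machine.
\end{lemma}

\begin{proof}
Give both systems the same number $n$ of stacks, and put a permanent marker under each stack. We describe the construction for $A$. Record in the state the number $j\le k$ of the context of the next move. Also record a flag telling whether a final state has been visited since the last letter. Give a state $q$ in context $j$ the rank $(k-j)n+\mathit{st}(q)$. When $j$ would exceed $k$, enter instead a halting state of the current rank, with the flag updated.

Make every pair without an $\eps$-rule a reading pair. A new letter $\$$ leads to $\acc$ if the flag is set, and all missing moves lead to $\rej$.

For every other pair $(q,\gamma)$, follow the silent moves from the stack $\gamma$ alone. If they empty it or lower the rank, contract them to one rule. If they reach a reading pair, compose them with its rules. If they go on forever, which is decidable for a pushdown, treat $(q,\gamma)$ as halting with the eventual value of the flag.

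The initial configuration now has the language $L_k(A)\,\$\,\Sigma^*$, over the enlarged alphabet $\Sigma$. Take the union of the machines for $A$ and $A'$. \qed
\end{proof}

\subsection{Families of pairs}

\begin{definition}
A \emph{layer} $(i,j,R)$, with $R$ rational, acts on a set of ordered pairs of configurations. For each $(s,s')\in R$, it pushes $s$ on stack $i$ of the left side and $s'$ on stack $j$ of the right side. A \emph{family} is a finite union of \emph{summands}, each obtained from one pair with empty stacks by finitely many layers. It is \emph{aligned} if $i=j$ in all its layers. A set of pairs is \emph{valid} if $c\sim d$ for all its pairs $(c,d)$.
\end{definition}

\begin{lemma}\label{lem:closure}
Families, and also aligned families, are effectively closed under:
\begin{enumerate}
\item swapping sides, selecting or changing states, and pushing a fixed word on one side;
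\item for regular $W,W'$, selecting the pairs in which a given stack has the form $ss'$ with $s\in W$ and $s'\in W'$, and deleting $s$;
\item the map $(c,d)\mapsto(c\cdot x,d\cdot x')$, for fixed words $x,x'$.
\end{enumerate}
Moreover, if $d$ ranges over the right sides of a family and $w$ over a regular language, then the pairs $(d,d)$ and the pairs $(d\cdot w,d\cdot w)$ form computable aligned families.
\end{lemma}

\begin{proof}
Item 1 is immediate. For 2, guess the layer containing the cut, and the states of automata for $W,W'$ at the boundaries between layers. Each layer is then restricted by a regular condition and has some output erased, so it stays rational.

For 3, a single move is an instance of 1 and 2. The silent pops within one rank erase a prefix from a regular set determined by the state they reach. They are followed by at most one move to a lower rank. So finitely many uses of 1 and 2 suffice.

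The right sides of a family form a finite union of sets $\{q\}\times W_1\times\dots\times W_n$ with regular $W_i$. The configurations that a pushdown can reach from a regular set form an effectively regular set \cite{Buc}. Apply this once for each rank, as in \cite{QR}, to the product of the machine with an automaton for the words $w$. It shows that the configurations $d\cdot w$ form a finite union of the same kind. The diagonal of such a union is an aligned family. \qed
\end{proof}

Theorem~\ref{thm:basis} applies directly to aligned families.

\begin{proposition}\label{prop:aligned}
Let $\cF$ be an aligned family in which all sides have rank $k>0$. One can compute a family $\cF'$, over an extension of the machine, that is valid iff $\cF$ is. All its ranks are at most $k$, and each of its pairs has a side of rank below $k$.
\end{proposition}

\begin{proof}
Consider a nonempty summand, with states $p,p'$. Its pairs of stacks range independently over rational relations $R_1,\dots,R_n$. Say that rank $k$ uses stack 1.

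We first let the input choose the element of $R_1$. Take an automaton generating $R_1$ from bottom to top. For each side, add states of rank $k$ that read a path of this automaton, written with new letters, and push that side's labels. They keep a temporary symbol $\top$ on top. After an accepting path and a terminator, they remove $\top$ and enter $p$ or $p'$. All other new moves lead to $\rej$. Starting in the new states preserves validity, so we may assume that $R_1=\{(\top,\top)\}$.

Let $P$ be the disjoint union of a left and a right copy of $P_k$. Apply Theorem~\ref{thm:basis} to $(p\top,p'\top)$, with $p$ in the left copy and $p'$ in the right one, to get $\cB$.

Each choice $(\bar s,\bar s')$ of the other stacks from $R_2,\dots,R_n$ defines an interpretation. An exit $qs$ gets the language $L(q,s,\bar s)$ in the left copy and $L(q,s,\bar s')$ in the right copy. Every closed term then has the language of the corresponding configuration of the machine.

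The set $\cB$ is the same for all these choices. Let $\cF'$ consist of its pairs, with each side completed by $\bar s$ or $\bar s'$ according to its copy. Then $\cF'$ is valid iff the summand is. It is a family by Lemma~\ref{lem:closure}: for stacks $i\ge2$ we use $R_i$, its inverse, or the diagonal of one of its projections. After silent moves, an exit side has rank below $k$. \qed
\end{proof}

\subsection{Aligning a family}

In a general family, the current stack of one side may be correlated with any stack of the other. We shall analyse the current context of one side only, and use the other side to record what we learn.

A \emph{climb} in $P_k$ is a path in the following finite graph, or the word read by that path. The nodes are the reading pairs and the exit states. For $1\le|w|\le D$, an edge labelled $(w,s)$ leads from $(q,\gamma)$ to $(q',\gamma')$ if $q\gamma X\cdot w$ is the active term $q'\gamma'sX$. It leads to the exit state $e$ if $q\gamma X\cdot w=esX$.

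\begin{lemma}\label{lem:decomp}
Let $\cF$ be a family whose left sides are active and of rank $k$. One can compute a number $B$ and aligned families $\cD_{x,x'}$, for $|x'|<|x|\le B$, with the following properties. For every $(d,d')\in\cD_{x,x'}$ there are $(c,d),(c',d')\in\cF$ with $c\cdot x=c'\cdot x'$. Further, let $(c,d)\in\cF$, and suppose that $c\cdot u'$ has rank $k$ for every proper prefix $u'$ of $u$. Then one of the following holds, with $|x|\le B$.
\begin{enumerate}
\item[(a)] $u$ has a proper prefix $x$ such that $c\cdot x=c'\cdot x'$, for some $x'$ and $(c',d')\in\cF$ with $(d,d')\in\cD_{x,x'}$.
\item[(b)] $u$ has a prefix $xwv$, where $c\cdot x$ has rank $k$, the word $w$ is a climb from its head to a reading pair, and $v$ is a sinking word for that pair with $m<|v|\le D$.
\item[(c)] $u=xw$, where either $w=\eps$, or $c\cdot x$ has rank $k$ and $w$ is a climb from its head.
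\end{enumerate}
\end{lemma}

\begin{proof}
We may treat each summand separately. Let $p$ be its left state. Concatenate automata for its layers into one automaton $\mathcal N$, which generates the stacks from top to bottom and writes at most one symbol per edge. Every cycle of $\mathcal N$ lies within one layer.

Consider an accepting path $\pi_1\delta\pi_2$, where $\delta$ is a cycle. Let $\pi_1$ and $\delta$ write $s$ and $s'\ne\eps$ on the current stack of the left side, and suppose that
\begin{equation}\label{eq:loop}
psX\cdot x'\ =\ pss'X\cdot x\ =\ qX
\end{equation}
for some $q$ of rank $k$. Let $\pi_1\delta\pi_2$ and $\pi_1\pi_2$ generate $(c,d)$ and $(c',d')$. The cycle writes on no other stack of the left side, so $c\cdot x=c'\cdot x'$.

Let $\cD_{x,x'}$ consist of all pairs $(d,d')$ obtained in this way. Condition (\ref{eq:loop}) can be checked by finite automata that store a state and a suffix of $x$ or $x'$. Fix the layer containing $\delta$, and the states of these automata between layers. Each layer then writes its right output on the same stack of $d$ and of $d'$, except that $d'$ skips the output of $\delta$. So $\cD_{x,x'}$ is an aligned family.

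Let $M'$ exceed the number of pairs formed by a state of $P_k$ and a state of $\mathcal N$, and put $B=mM'$. Apply Lemma~\ref{lem:shape} to the trace of $c$ on $u$ in $P_k$. Follow the chain from $0$ until it reaches a stair. Its links have length at most $m$, and each begins by removing a new symbol of the original stack.

Suppose that there are more than $M'$ links. For each of the first $M'$, note the state reached when its symbol is removed, and the state of $\mathcal N$ just after writing that symbol. Two links agree in both. This gives a cycle satisfying (\ref{eq:loop}), and hence (a).

Otherwise the chain reaches a stair after a prefix $x$ of length at most $B$. The stairs from there to $U$ form a climb. We get (b) if $U<|u|$, and (c) if $U=|u|$. \qed
\end{proof}

During a climb, the left side acts as a finite automaton that only pushes. The next lemma deals with this situation. Let $\cT$ be a finite automaton whose edges carry an input letter and a stack word. For a path $\pi$, let $\bar\pi$ be its input. Let $c[\pi]$ arise from $c$ by pushing the stack words of $\pi$, in order, on one fixed stack. For a family $\cG$ put
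\[
\cG^{\cT}=\{(c[\pi],\ d\cdot\bar\pi)\mid(c,d)\in\cG,\ \pi\text{ an accepting path of }\cT\}.
\]

\begin{lemma}\label{lem:push}
Suppose that the left ranks of $\cG$ are at most $\ell$ and its right ranks are at most $r$. One can compute a family that is valid iff $\cG^{\cT}$ is, with left ranks at most $\ell$ and right ranks at most $\max(\ell,r)$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, the set $\cG^{\cT}$ is $\cG$ with one more layer. For $r>0$, replace each $d$ by $d\cdot\eps$ and handle the lower ranks by induction. We may then assume that the right sides are active and of rank $r$.

Form the product of the machine with $\cT$. It reads edges of $\cT$, simulates their input letters, and rejects if they do not form a path from the initial node. Apply Lemma~\ref{lem:decomp} in this product to the \emph{right} sides of $\cG$. Since the product remembers the node of $\cT$, the words $x,x'$ of (a) are paths with the same ends. So are the word $v$ of (b) and any shortcut $v'$ for it.

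Below, $y$ ranges over the paths that continue to an accepting node. We take the union of three kinds of families.
\begin{enumerate}
\item The pairs $(c[xy],c'[x'y])$, where $(c,c')\in\cD_{x,x'}$ and $x,x'$ are paths from the initial node with the same end.
\item The pairs $(c[xwvy],c[xwv'y])$, for $(c,d)\in\cG$ and $x,w,v$ as in (b), with a shortcut $v'$.
\item For a node $\nu$, let $\cH_\nu$ consist of the pairs $(c[xw],d\cdot\overline{xw})$, where $(c,d)\in\cG$ and $xw$ is as in (c) and is a path to $\nu$. We include $\cH_\nu$ if $\nu$ is accepting. For every $\nu$, we also include the family given by induction for $\cT$ started at $\nu$ and the part of $\cH_\nu$ with right rank below $r$.
\end{enumerate}
To see that these are families, fix the bounded words $x,x',v,v'$, the head of $d\cdot x$, and the ends of the climb. The paths $w$ and $y$ then range over regular sets, and each contributes one layer. Everything else is covered by Lemma~\ref{lem:closure}.

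Suppose that $\cG^{\cT}$ is valid. In a pair of kind 1 or 2, both sides are equivalent to one and the same configuration $d\cdot\bar\pi$. The families of kind 3 only assert the validity of subsets of $\cG^{\cT}$. So all three kinds are valid.

Conversely, suppose that they are valid. We prove $c[\pi]\sim d\cdot\bar\pi$ for all $(c,d)\in\cG$ and accepting $\pi$, by induction on $|\pi|$. Let $u$ be the shortest prefix of $\pi$ after which $d$ has rank below $r$, or $\pi$ itself if there is none. In case (a), with $\pi=xy$, we have
\[
c[xy]\ \sim\ c'[x'y]\ \sim\ d'\cdot\overline{x'y}\ =\ d\cdot\bar\pi,
\]
by kind 1 and the induction hypothesis. Case (b) is the same, using kind 2. Case (c) is covered by kind 3. \qed
\end{proof}

\begin{proposition}\label{prop:align}
Let $\cF$ be a family whose left ranks equal $k>0$ and whose right ranks are at most $r$. One can compute
\begin{itemize}
\item an aligned family $\cA$ with all ranks at most $r$, and
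\item a family $\cE$ with left ranks below $k$ and right ranks at most $\max(k-1,r)$,
\end{itemize}
such that $\cF$ is valid iff both $\cA$ and $\cE$ are.
\end{proposition}

\begin{proof}
Replace each left side $c$ by $c\cdot\eps$, and move the pairs whose left rank drops to $\cE$. Apply Lemma~\ref{lem:decomp} to the rest.

Put into $\cA$ the pairs $(d\cdot x,d'\cdot x')$ with $(d,d')\in\cD_{x,x'}$. Also put into it the pairs $(d\cdot xwv,d\cdot xwv')$, for $(c,d)\in\cF$ and $x,w,v$ as in (b), with a shortcut $v'$. The climbs between two given nodes form a regular language, so $\cA$ is an aligned family by Lemma~\ref{lem:closure}.

The family $\cE$ has to express that $c\cdot xw\sim d\cdot xw$ whenever $xw$ is as in (c) and $c\cdot xw$ has rank below $k$. For $w=\eps$ we include these pairs directly. Otherwise fix $x$, the head of $c\cdot x$, and the exit state $e$ that ends the climb. Take the corresponding pairs $(c\cdot x,d\cdot x)$, delete the top symbol on the left, and change the left state to $e$. Call this family $\cG$. Let $\cT$ be the graph of climbs from that head to $e$, with its edges subdivided into letters. Up to silent moves, the required pairs form the set $\cG^{\cT}$. We include the family given by Lemma~\ref{lem:push}.

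If $\cF$ is valid, then so are $\cA$ and $\cE$, by reading and transitivity.

Conversely, let $\cA$ and $\cE$ be valid. We show by induction on $|u|$ that $c\cdot u\sim d\cdot u$ whenever $(c,d)\in\cF$ and $c\cdot u$ has rank below $k$. If the rank already drops after a proper prefix, this follows from the induction hypothesis. Otherwise Lemma~\ref{lem:decomp} applies. In case (a), with $u=xy$,
\[
c\cdot u\ =\ c'\cdot x'y\ \sim\ d'\cdot x'y\ \sim\ d\cdot u .
\]
Case (b) is the same, with $v$ replaced by $v'$. Case (c) is expressed by $\cE$.

Finally, let $z$ be any word. If $c\cdot z$ has rank below $k$, then $c\cdot z\sim d\cdot z$, so $c$ and $d$ agree on $z$. Otherwise $z\notin L(c)$, and $c\cdot z\#$ has state $\rej$. Then $d\cdot z\#$ has the empty language, so $z\notin L(d)$. Hence $c\sim d$. \qed
\end{proof}

\subsection{From families to the equivalence of MPDSs}

\begin{theorem}\label{thm:families}
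It is decidable whether a given family over a given ranked machine is valid.
\end{theorem}

\begin{proof}
We use recursion on the largest rank $k$ in the family. For $k=0$, check that the two states agree in each nonempty summand. For $k>0$, split the family according to the ranks of its sides.
\begin{enumerate}
\item If both ranks are below $k$, use recursion.
\item If exactly one rank is $k$, put that side on the left. Proposition~\ref{prop:align}, with $r=k-1$, reduces this case to case 1.
\item If both ranks are $k$, apply Proposition~\ref{prop:align}. The family $\cE$ falls under cases 1 and 2. So does $\cA$, apart from an aligned subfamily with both ranks $k$. Proposition~\ref{prop:aligned} reduces that subfamily to cases 1 and 2. \qed
\end{enumerate}
\end{proof}

A single pair is a family, so Theorem~\ref{thm:main} follows from Lemma~\ref{lem:normal} and Theorem~\ref{thm:families}.

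\paragraph{Observation.}
Theorem~\ref{thm:families} also decides whether two programs are equivalent from \emph{all} initial stack contents in given regular sets. We claim no complexity bound, as the steps of Lemma~\ref{lem:finite} are found by enumeration. The proof does not cover the more liberal bounded-phase restriction of \cite{LMP}. There a run may push on every stack during a phase, so a shortcut need not lead to the same configuration.

\end{document}
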